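# A short proof of the amoeba–tropical distance estimates, and a logarithmic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avendaño, Kogan, Nisse and Rojas proved that the amoeba of a Laurent polynomial with $t$ terms and its Archimedean tropical hypersurface are within Hausdorff distance $O(t^{7/2})$. We give a short proof of their theorem, with all of its constants, from geometric series, Rouché's theorem and Cauchy's coefficient estimate. The proof gives a bound linear in $t$ in every dimension. A second, independent argument uses Descartes' rule and Parseval's identity to obtain the bound $\frac32(1+\log t)$. This proves a conjecture of Anthony, Grant, Gritzmann and Rojas.

## 1. Introduction

Let $f=\sum_{a\in S}c_ax^a$, where $S\subset\mathbb Z^n$ has $t\ge2$ elements and all $c_a\in\mathbb C^*$. Let $k\le t-1$ be the dimension of the convex hull of $S$. The *amoeba* of $f$ is
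$$\operatorname{Am}(f)=\{(\log|x_1|,\dots,\log|x_n|): x\in(\mathbb C^*)^n,\ f(x)=0\}.$$

For $w\in\mathbb R^n$, put $\mu_a(w)=|c_a|e^{a\cdot w}$. An exponent $a$ is *dominant* at $w$ if it maximizes $\mu_a(w)$. The *Archimedean tropical hypersurface* $\operatorname{Trop}(f)$ is the set of points with at least two dominant exponents.

On a connected set that misses $\operatorname{Trop}(f)$, the dominant exponent is constant. The set $\operatorname{Trop}(f)$ is closed, and it is nonempty because no exponent is dominant everywhere. (For a monomial it is empty.) All distances are Euclidean. Put
$$E(t)=\log2+(t-2)\log 9=(\log 9)t-\log\tfrac{81}{2}.$$

**Theorem 1** ([AKNR, Theorem 1.11]).

- **(1a)** Every $w\in\operatorname{Am}(f)$ satisfies $\operatorname{dist}(w,\operatorname{Trop}(f))\le\log(t-1)$. If $k=1$, then $\operatorname{Am}(f)$ is a proper subset of the open $\log3$-neighborhood of $\operatorname{Trop}(f)$.
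- **(1b)** Every $v\in\operatorname{Trop}(f)$ satisfies $\operatorname{dist}(v,\operatorname{Am}(f))<\varepsilon_{k,t}$, where
$$\varepsilon_{1,t}=E(t),\qquad \varepsilon_{2,t}=\sqrt2\,(t-2)E(t),\qquad \varepsilon_{k,t}=\sqrt k\,\big\lceil\tfrac14t(t-1)\big\rceil E(t)\quad(k\ge3).$$
- **(2a)** For $\varphi=1+x_1+\dots+x_{t-1}$, some point of $\operatorname{Am}(\varphi)$ is at distance $\log(t-1)$ from $\operatorname{Trop}(\varphi)$.
- **(2b)** For $\psi=(x_1+1)^{t-k}+x_2+\dots+x_k$, there are points of $\operatorname{Trop}(\psi)$ whose distances from $\operatorname{Am}(\psi)$ tend to $\log(t-k)$.

### Previous work

The hard part is (1b). The proof in [AKNR] first treats one variable, using classical root bounds, Pellet's theorem and an induction over clusters of roots. It then reduces to $k=n$ and restricts $f$ to a monomial curve on which all $t$ exponents remain distinct. For $k\ge3$, the curve comes from Schwartz's lemma. For $k=2$, it comes from counting coprime pairs by Möbius inversion, with a separate calculation for $t\le45$ and a Maple evaluation.

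Ergür, Paouris and Rojas [EPR] choose the direction by random projection. This also handles real exponents, but for polynomials it gives the weaker bound $\sqrt{ek}\,t^2E(t)$. Forsgård [F] gave a short argument for estimates of type (1a).

Anthony, Grant, Gritzmann and Rojas [AGGR, Theorem 1.3] attribute to [AKNR] the bound $(2t-3)\log(t-1)$ on the Hausdorff distance. That bound does not appear in the current version of [AKNR], and it exceeds $E(t)$ for $t\ge4$. Directly after stating it, they conjecture a bound $O(\log t)$. I know of no earlier proof of this conjecture.

### What is new

**A simpler proof of Theorem 1 (Section 2).** The proofs in [AKNR] and [EPR] take care to prevent terms from merging when $f$ is restricted to a curve. This is unnecessary. We freeze all variables but one and let the terms merge. Losing $j$ terms costs $\log(j+1)$ in distance, but it saves $j\log9$ in the one-variable bound.

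This removes the reduction to $k=n$, the search for a curve, the number theory, the machine calculation and the case distinction on $k$ in (1b). It also proves more: **(1b) holds with $E(t)$ in place of $\varepsilon_{k,t}$ for every $k$.**

**The correct order of growth (Section 3).** A separate argument, not needed for Theorem 1, gives the following.

**Theorem 2.** Every $v\in\operatorname{Trop}(f)$ satisfies
$$\operatorname{dist}(v,\operatorname{Am}(f))<\log\big(2+\pi(t-1)\sqrt{2t}\big)<\tfrac32(1+\log t),$$
and also $\operatorname{dist}(v,\operatorname{Am}(f))<\log(12\,t\sqrt k)$.

Together with (1a), this proves the conjecture of [AGGR]. By (2b), for each fixed $k$ the worst-case Hausdorff distance is $\log t+O(1)$. The exact optimal bound is not determined here.

## 2. Proof of Theorem 1

### 2.1. Far from the tropical hypersurface, one term outweighs the rest

Following Purbhoo [P], call $f$ *lopsided* at $w$ if one of the numbers $\mu_a(w)$ exceeds the sum of the others. In that case $w\notin\operatorname{Am}(f)$, by the triangle inequality. The next proof follows [F, Section 2].

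**Lemma 1.** Let $d=\operatorname{dist}(w,\operatorname{Trop}(f))$. Then $f$ is lopsided at $w$ in each of the following cases:

1. $d>\log(t-1)$;
2. $k=1$ and $d\ge\log3$;
3. $n=1$, $d\ge\log 2$, and all of $\operatorname{Trop}(f)$ lies on one side of $w$.

*Proof.* In each case $d>0$. The exponent $a$ that is dominant at $w$ stays dominant on the closed ball of radius $d$ about $w$. For $b\ne a$, compare $\mu_a$ and $\mu_b$ at the point $w+d\,\frac{b-a}{|b-a|}$. This gives
$$\mu_b(w)\le e^{-d|b-a|}\mu_a(w).$$
So it suffices to show that $\sigma=\sum_{b\ne a}e^{-d|b-a|}$ is less than $1$.

In case 1, $\sigma\le(t-1)e^{-d}<1$. In case 2, the vectors $b-a$ are distinct nonzero integer multiples of one integer vector, so $\sigma<2\sum_{j\ge1}3^{-j}=1$. In case 3, $a$ is dominant on a half-line. It is therefore the largest or the smallest exponent, and $\sigma<\sum_{j\ge1}2^{-j}=1$. ∎

**Proof of (1a).** Cases 1 and 2 give the two inclusions. If $k=1$, then $f=x^ag(x^u)$ for a nonzero $u\in\mathbb Z^n$ and a univariate Laurent polynomial $g$. So $\operatorname{Am}(f)$ lies in finitely many hyperplanes and cannot equal a nonempty open set. ∎

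### 2.2. One variable

This step is a shortened form of the cluster argument in [AKNR].

**Lemma 2.** If $n=1$ and $v\in\operatorname{Trop}(f)$, then $f$ has a root $\zeta\ne0$ with $\big|\log|\zeta|-v\big|<E(t)$.

*Proof.* The dominant exponent increases strictly across each point of $\operatorname{Trop}(f)$, so there are at most $t-1$ such points. Starting at $v$, step to the next such point on the right for as long as there is one at distance less than $\log9$. Suppose we stop at $\tau$.

- If $\tau=\max\operatorname{Trop}(f)$, we took at most $t-2$ steps. Put $\beta=\tau+\log2$.
- Otherwise we took at most $t-3$ steps. Put $\beta=\tau+\log3$.

In both cases $v<\beta\le v+E(t)$, and $f$ is lopsided at $\beta$ by Lemma 1. By symmetry, $f$ is lopsided at some $\alpha$ with $v-E(t)\le\alpha<v$.

By Rouché's theorem, the winding numbers of $f$ on the circles $|x|=e^\alpha$ and $|x|=e^\beta$ are the dominant exponents at $\alpha$ and $\beta$. These differ, since $\alpha<v<\beta$. So $f$ has a root strictly between the two circles. ∎

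### 2.3. Freezing the other variables

Let $v\in\operatorname{Trop}(f)$. Rescaling the variables translates $\operatorname{Am}(f)$ and $\operatorname{Trop}(f)$ together, so we may assume $v=0$. Divide $f$ by $\max|c_a|$. Then two distinct exponents have coefficients of modulus $1$, and after renumbering the variables their first coordinates differ. Thus:

> **(N)** We have $v=0$ and $|c_b|\le1$ for all $b\in S$. For every integer $\nu$ there is an $a\in S$ with $|c_a|=1$ and $a_1\ne\nu$.

**Proof of (1b).** Assume (N), and let $\mathbb T$ be the unit circle. For $y\in\mathbb T^{n-1}$, consider the slice
$$f_y(z)=f(z,y)=\sum_m P_m(y)z^m.$$
Let $s$ be the number of nonzero polynomials $P_m$. Each has at most $K=t-s+1$ terms, so $|P_m(y)|\le K$. If some $f_y$ vanishes identically, then $0\in\operatorname{Am}(f)$ and we are done. Assume that none does.

*Claim: for some $y$, the set $\operatorname{Trop}(f_y)$ meets $I=[-\log K,\log K]$.*

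Suppose not. Then each $f_y$ has a single dominant exponent $\nu$ throughout $I$. It is the index of the strictly largest $|P_m(y)|$, so it is locally constant in $y$. Since the torus is connected, $\nu$ does not depend on $y$.

Take $a$ as in (N). Since $c_a$ is a coefficient of $P_{a_1}$, Cauchy's estimate gives a $y\in\mathbb T^{n-1}$ with $|P_{a_1}(y)|\ge1$. At one of the endpoints $w$ of $I$ we then have
$$|P_{a_1}(y)|\,e^{(a_1-\nu)w}\ge K\ge|P_\nu(y)|.$$
This contradicts $\nu$ being the only dominant exponent of $f_y$ at $w$, and proves the claim.

The slice given by the claim has at least $2$ and at most $s$ terms. By Lemma 2, it has a root $\zeta\neq0$ with
$$\big|\log|\zeta|\big|<\log(t-s+1)+E(s)\le(t-s)\log9+E(s)=E(t).$$
The point $(\log|\zeta|,0,\dots,0)$ lies in $\operatorname{Am}(f)$. Finally, $E(t)\le\varepsilon_{k,t}$, because $t\ge k+1$. ∎

### 2.4. The examples

**Proof of (2a).** The root $x_1=\dots=x_{t-1}=-1/(t-1)$ gives the point $w=-\log(t-1)\,(1,\dots,1)$ of $\operatorname{Am}(\varphi)$. On the open negative orthant, only the constant term is dominant. Hence $\operatorname{dist}(w,\operatorname{Trop}(\varphi))\ge\log(t-1)$, and (1a) gives equality. ∎

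**Proof of (2b).** Put $m=t-k$ and $v_N=(-\log m,-N,\dots,-N)$ for $N\ge0$. At $v_N$, the terms of $\psi$ have sizes $\binom mj m^{-j}$ and $e^{-N}$. All are at most $1$, with equality for $j=0,1$. So $v_N\in\operatorname{Trop}(\psi)$.

Let $N\to\infty$. If $\psi(x)=0$ and $x_2,\dots,x_k=O(e^{-N})$, then $|x_1+1|^m=O(e^{-N})$. So the points of $\operatorname{Am}(\psi)$ within distance $1+\log m$ of $v_N$ have first coordinate $o(1)$, uniformly. Choosing $x_2=\dots=x_k=e^{-N}$ shows that $\operatorname{Am}(\psi)$ does contain a point $(o(1),-N,\dots,-N)$. Hence $\operatorname{dist}(v_N,\operatorname{Am}(\psi))\to\log m$. ∎

This completes the proof of Theorem 1.

*Remark.* The univariate root count [AKNR, Theorem 1.5] also follows. Let $n=1$, and let $\Omega$ be the part of the open $\log3$-neighborhood of $\operatorname{Trop}(f)$ that lies in
$$(\min\operatorname{Trop}(f)-\log2,\ \max\operatorname{Trop}(f)+\log2).$$
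By Lemma 1, $f$ is lopsided outside $\Omega$. By Rouché's theorem, the number of roots with log-modulus in a given component of $\Omega$, counted with multiplicity, is the increase of the dominant exponent across that component. This increase is the total horizontal length of the corresponding edges of the Archimedean Newton polygon.

## 3. The logarithmic bound

This section uses nothing from Section 2 except the normalization (N). The idea is that the argument of a sparse polynomial varies little along rays. On a wide zero-free annulus, this forces $zp'(z)/p(z)$ to be nearly constant on the middle circle, which is incompatible with a tie between the two largest coefficients.

In the next two lemmas, $R>0$, and $p$ is a univariate Laurent polynomial with at most $t$ terms and no zero in $e^{-R}\le|z|\le e^R$. On this annulus, write
$$h(z)=\frac{zp'(z)}{p(z)}=\sum_{m\in\mathbb Z}h_mz^m.$$
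The series converges uniformly, and $h_0\in\mathbb Z$ is the winding number of $p$ on $\mathbb T$.

The first lemma is a case of an inequality of Voorhoeve [V], also used in [EPR]. We include its proof.

**Lemma 3.** For every $z\in\mathbb T$,
$$\int_{-R}^R|\operatorname{Im}h(e^rz)|\,dr\le\pi(t-1).$$

*Proof.* Let $\theta(r)$ be a real-analytic branch of $\arg p(e^rz)$, so that $\theta'(r)=\operatorname{Im}h(e^rz)$. We may assume that $\theta$ is not constant. Then, for each real $\gamma$, the function $\operatorname{Im}\big(e^{-i\gamma}p(e^rz)\big)$ is a nonzero real Laurent polynomial in $e^r$ with at most $t$ terms. By Descartes' rule of signs, it vanishes for at most $t-1$ values of $r$. Changing variables on each interval where $\theta$ is monotone gives
$$\int_{-R}^R|\theta'(r)|\,dr=\int_0^\pi\#\{r\in[-R,R]:\theta(r)\equiv\gamma \bmod \pi\}\,d\gamma\le\pi(t-1).\qquad∎$$

**Lemma 4.** We have
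$$\sum_{m\ne0}m^2|h_m|^2\le B^2,\qquad\text{where } B=\frac{\pi(t-1)}{\sqrt2\,(\cosh R-1)}.$$

*Proof.* By Lemma 3, the functions
$$U(z)=\int_{-R}^R\operatorname{Im}h(e^rz)\,dr,\qquad V(z)=\int_{-R}^R\operatorname{sgn}(r)\operatorname{Im}h(e^rz)\,dr$$
have modulus at most $\pi(t-1)$ on $\mathbb T$. Termwise integration gives their Fourier coefficients for $m\ne0$:
$$\widehat U(m)=\frac{\sinh mR}{im}\,\big(h_m-\overline{h_{-m}}\big),\qquad \widehat V(m)=\frac{\cosh mR-1}{im}\,\big(h_m+\overline{h_{-m}}\big).$$
We have $|\sinh mR|\ge\cosh mR-1\ge m^2(\cosh R-1)$, the second inequality by comparing power series. The parallelogram law therefore gives
$$|\widehat U(m)|^2+|\widehat V(m)|^2\ge2m^2(\cosh R-1)^2\big(|h_m|^2+|h_{-m}|^2\big).$$
Summing over $m\ne0$ and applying Parseval's identity, we get
$$4(\cosh R-1)^2\sum_{m\ne0}m^2|h_m|^2\le2\pi^2(t-1)^2.\qquad∎$$

**Proof of Theorem 2.** Assume (N), and put $D=\operatorname{dist}(0,\operatorname{Am}(f))$. We may assume $D>0$. Fix $R$ with $0<R<D$. Norms are taken on $\mathbb T^n$ with its Haar probability measure.

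Freeze all variables except $x_j$ at points of $\mathbb T$. The resulting polynomial in $x_j$ has no zero in $e^{-R}\le|x_j|\le e^R$. Its winding number $\nu_j$ on $\mathbb T$ is an integer that depends continuously on the frozen variables, so it is constant. (The vector $(\nu_j)$ is the *order* defined in [FPT].) Put $g_j=x_j\partial_jf/f-\nu_j$, so that
$$fg_j=\sum_{a\in S}(a_j-\nu_j)c_ax^a.\tag{1}$$
Apply Lemma 4 to each slice. Parseval's identity and the Cauchy–Schwarz inequality give, respectively,
$$\|g_j\|_2\le B,\qquad \|g_j\|_\infty\le B\Big(\sum_{m\ne0}m^{-2}\Big)^{1/2}=\frac{\pi B}{\sqrt3}.\tag{2}$$

*First bound.* By (N), there is an $a$ with $|c_a|=1$ and $a_1\ne\nu_1$. By (1) and (2),
$$1\le|(a_1-\nu_1)c_a|\le\|fg_1\|_1\le\|f\|_2\,\|g_1\|_2\le\sqrt t\,B.$$
Thus $\cosh R\le1+\pi(t-1)\sqrt{t/2}$. Letting $R\to D$, we obtain
$$e^D<2\cosh D\le2+\pi(t-1)\sqrt{2t}<\pi\sqrt2\,t^{3/2}<(et)^{3/2}.$$

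*Second bound.* Choose a set $J$ of $k$ coordinates such that projection onto them is injective on the affine span of $S$. Then $\sum_{j\in J}(a_j-\nu_j)^2\ge1$ for all $a\in S$, with at most one exception. Since two coefficients have modulus $1$, the exception has $|c_a|^2\le1\le\frac12\|f\|_2^2$. By (1), (2) and Parseval's identity,
$$\tfrac12\|f\|_2^2\le\sum_{j\in J}\|fg_j\|_2^2\le\frac{k\pi^2B^2}{3}\,\|f\|_2^2.$$
Thus $\cosh R\le1+\pi^2(t-1)\sqrt{k/3}$. Letting $R\to D$ and using $2\pi^2/\sqrt3<12$ gives $e^D<12\,t\sqrt k$. ∎

*Remark.* The first bound gives a second proof of (1b). For $t=2$, the sets $\operatorname{Am}(f)$ and $\operatorname{Trop}(f)$ are the same hyperplane. For $t\ge3$, we have
$$2+\pi(t-1)\sqrt{2t}<2\cdot9^{t-2}=e^{E(t)}.$$
Indeed, at $t=3$ this reads $2+2\pi\sqrt6<18$, and the left side less than doubles each time $t$ increases by $1$.
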